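\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\let\epsilon\varepsilon
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\S{\mathcal S}
\def\Erg{\mathcal E}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\x{\mathbf x}
\def\X{\mathbf X}
\def\cl{\operatorname{cl}}
\def\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Two trajectories suffice: criteria for testing and estimation for stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe a fixed number $k$ of independent trajectories of a stationary ergodic process, and ask what can be inferred as their length grows. For every $k\ge2$ we give necessary and sufficient conditions for the existence of a consistent level-$\alpha$ test between two arbitrary hypotheses, of shrinking confidence sets with finite-sample coverage, and (for finite alphabets) of estimators consistent in probability. The conditions do not depend on $k$. In all three problems two trajectories achieve strictly more than one, and no finite number achieves more than two. In particular, with two trajectories a composite alternative can be tested as soon as each of its members can. For almost sure and for uniform consistency, on the contrary, every additional trajectory helps. As applications, Gaussianity can be tested against all ergodic alternatives from two trajectories, the threshold significance level for testing independence is exactly $2^{1-k}$, and the constant $1/e$ in the Bickel--B\"uhlmann obstruction to testing linearity is sharp.
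\end{abstract}
\centerline{\em Keywords: Hypothesis testing, ergodic processes, replication, confidence sets.}

\section{Introduction}
Suppose that we are given $k$ independent trajectories of length $n$ of one stationary ergodic process, where $k$ is fixed and $n$ grows. We wish to decide whether the process belongs to a family $H_0$ or to a family $H_1$, or to estimate one of its parameters. No mixing or memory condition is imposed.

Since one infinite trajectory determines the distribution, it may seem that $k$ is irrelevant. However, frequencies converge at no guaranteed rate. Up to any finite time an ergodic process can imitate a mixture of other processes, and a single trajectory then displays only one component of the mixture. The merits of one long run and of several runs have been debated in the simulation literature \cite{gr,gey}. Here we determine what replication makes possible for general stationary processes.

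Our basic notion of consistency is that of Ryabko \cite{ry}. At every sample size the probability of Type I error must be at most a prescribed level $\alpha$, uniformly over $H_0$. Under each process in $H_1$ the test must, with probability~1, reject from some time on. Such a test is required for every $\alpha$.

\medskip
\noindent{\bf Prior work.}
Topological conditions for testability from i.i.d.\ data are given in \cite{dp,erm,boe}, and sufficient conditions for ergodic data in \cite{nob}. For one trajectory, a finite alphabet and complementary hypotheses, Ryabko \cite{ry} proved that a consistent test exists if and only if $H_1$ has measure zero under the ergodic decomposition of every limit of $H_0$. See \cite{book} for an account of this theory.

Many natural hypotheses fail this condition. Independence of two processes admits no consistent level-$\alpha$ test \cite{book}. Yao \cite{yao2} recently showed that it does not even admit a test whose errors tend to zero; restrictions on the marginals that restore testability are studied in \cite{yz}. Yao \cite{yao1} also showed that testability in probability does not imply almost sure testability. Bickel and B\"uhlmann \cite{bb1,bb2} found that limits of linear processes can imitate any given stationary process with probability $1/e$, which rules out tests of linearity with small level and power one. All these results on dependent data concern one trajectory.

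A few independent replications are used for inference on a parameter in \cite{im,hulc}. These methods need estimators that are approximately normal or median unbiased, which stationarity does not provide. We know of no earlier characterization of what can be inferred from several trajectories of an ergodic process.

\medskip
\noindent{\bf The results.}
Call an ergodic process $\mu$ an {\em atom} of a stationary process $\rho$ if the ergodic decomposition of $\rho$ gives positive weight to the single point $\mu$. Our first result, stated formally in Section~\ref{s:main}, is the following.

\medskip
\noindent{\bf Theorem.} Let $H_0,H_1$ be arbitrary families of stationary ergodic processes, and let $k\ge2$. A consistent test from $k$ trajectories exists if and only if no member of $H_1$ is an atom of a limit of $H_0$.
\medskip

The families need not be complementary or even measurable, and the processes may be real-valued. The test does not depend on $H_1$. It rejects when the trajectories {\em resemble each other more than any process in $H_0$ would predict}. This is a relative of the Gelman--Rubin diagnostic \cite{gr} and of collision tests for discrete distributions \cite{gor}.

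The same statistic gives exact criteria for confidence sets and for estimation in probability. Again every $k\ge2$ is equivalent to $k=2$. This collapse depends on the notion of consistency: for almost sure and for uniform consistency we show that $k+1$ trajectories are strictly better than $k$, for every $k$.

When atoms are present, their weights govern the attainable level. This makes the impossibility results above quantitative. Independence can be tested against all ergodic alternatives at every level above $2^{1-k}$ and at no level below it, and the theorem of \cite{yao2} remains true for every $k$. Linearity, under a bound on the second moment, can be tested against weakly mixing alternatives at every level above $e^{1-k}$. At the 5\% level, exactly six trajectories are needed for the first problem and exactly four for the second. We do not address computational efficiency.

\section{Preliminaries}\label{s:prel}
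The alphabet $A$ is a compact metric space. The main cases are a finite set, and $A=[-\infty,\infty]$, which accommodates all real-valued processes. A process is a Borel probability measure on $A^\infty$. We write $\S$ for the stationary processes and $\Erg$ for the stationary ergodic ones, and extend them to negative times when convenient. We abbreviate $(X_1,\dots,X_n)$ to $X_{1..n}$ and $\int g\,d\rho$ to $\rho(g)$.

A {\em local function} is a continuous function $g:A^\infty\to[0,1]$ of finitely many coordinates. Fix local functions $g_1,g_2,\dots$ whose span is dense in $C(A^\infty)$. For finite $A$ one can take the indicators of words.

\begin{definition}[distributional distance \cite{gray}]
For processes $\rho,\xi$ put
$$d(\rho,\xi)=\sum_{i\ge1}2^{-i}|\rho(g_i)-\xi(g_i)|.$$
\end{definition}
This distance metrizes weak convergence, and $\S$ is compact. Closures, denoted $\cl$, are taken in $\S$. The set $\Erg$ is a dense $G_\delta$ subset of $\S$.

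The {\em empirical process} $\hat x\in\S$ of a word $x\in A^n$ is the law of the periodic sequence $xxx\dots$ started at a uniformly chosen position. It is continuous in $x$. If $g$ is a local function of the first $m$ coordinates, then $\hat x(g)$ is an average of $n$ terms, all but at most $m$ of which are values of $g$ on subwords of $x$. Hence
\begin{equation}\label{eq:bias}
|\E_\rho\hat X_{1..n}(g)-\rho(g)|\le m/n\qquad\text{for all }\rho\in\S.
\end{equation}
For $\mu\in\Erg$ let $G_\mu=\{x\in A^\infty:\hat x_{1..n}\to\mu\}$. These sets are disjoint and shift-invariant, and $\mu(G_\mu)=1$ by the ergodic theorem.

Each $\rho\in\S$ has a unique {\bf ergodic decomposition} $\rho=\int\mu\,dW_\rho(\mu)$, where $W_\rho$ is a probability measure on $\Erg$ \cite{gray}. Evaluating it on $G_\mu$ gives
\begin{equation}\label{eq:atom}
W_\rho\{\mu\}=\rho(G_\mu)=\max\{c:\rho\ge c\mu\}.
\end{equation}
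If this number is positive, then $\rho$ conditioned on $G_\mu$ equals $\mu$.

\begin{definition}[atomic weight]
For $\mu\in\Erg$ and nonempty $H\subset\S$ put
$$a(\mu,H)=\max_{\rho\in\cl H}W_\rho\{\mu\}.$$
\end{definition}
The maximum is attained because the condition $\rho\ge c\mu$ is closed in $(\rho,c)$.

A sample $\X=(X^1_{1..n},\dots,X^k_{1..n})$ consists of the first $n$ letters of $k$ independent trajectories. Their joint law is denoted $\rho^k$. A {\bf test} from $k$ trajectories is a sequence of maps $\psi_n:(A^n)^k\to\{0,1\}$ whose rejection regions $\{\psi_n=1\}$ are open. For finite $A$ this is no restriction. For infinite $A$ the tests that we construct satisfy it, and the impossibility statements refer to such tests. They include all tests whose rejection regions are open subsets of $\R^{nk}$.

\begin{definition}[consistency]
A test of $H_0$ against $H_1$ is consistent at level $\alpha$ if
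\begin{itemize}
\item[(i)] $\rho^k(\psi_n=1)\le\alpha$ for all $\rho\in H_0$ and all $n$;
\item[(ii)] $\mu^k(\psi_n=1\text{ from some $n$ on})=1$ for all $\mu\in H_1$.
\end{itemize}
We call $H_0$ testable against $H_1$ from $k$ trajectories if such a test exists for every $\alpha\in(0,1)$.
\end{definition}

\section{Main results}\label{s:main}
Let $k\ge2$. For $\x=(x^1,\dots,x^k)\in(A^n)^k$ let $r(\x)=\max_i d(\hat x^1,\hat x^i)$, and define
$$
\pi(\x,\rho)=\rho\{y\in A^n:d(\hat x^1,\hat y)\le r(\x)\},\qquad
\pi(\x,H)=\sup_{\rho\in\cl H}\pi(\x,\rho).
$$
Thus $\pi(\x,\rho)$ is the probability that a fresh trajectory of $\rho$ comes as close to the first observed trajectory as all the others did. The test is
$$
\psi^\alpha_{H_0}(\x)=\begin{cases}1&\text{if }\pi(\x,H_0)^{k-1}<\alpha,\\0&\text{otherwise.}\end{cases}
$$
All proofs are in Section~\ref{s:proofs}.

\begin{theorem}[testing]\label{th:test}
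For nonempty $H_0\subset\S$ and $H_1\subset\Erg$ the following are equivalent.
\begin{itemize}
\item[(i)] $H_0$ is testable against $H_1$ from $k$ trajectories, for some $k$.
\item[(ii)] With two trajectories, $\psi^\alpha_{H_0}$ is consistent at level $\alpha$ for every $\alpha$.
\item[(iii)] $W_\rho\{\mu\}=0$ for all $\rho\in\cl H_0$ and $\mu\in H_1$.
\item[(iv)] For each $\mu\in H_1$, the family $H_0$ is testable against $\{\mu\}$ from one trajectory.
\end{itemize}
\end{theorem}

The criterion of \cite{ry} requires $W_\rho(H_1)=0$. So the second trajectory removes precisely the non-atomic part of the obstruction. The atomic part cannot be removed, but its effect decreases exponentially in $k$.

\begin{theorem}[attainable levels]\label{th:level}
Let $H_0\subset\S$ and $H_1\subset\Erg$ be nonempty.
\begin{itemize}
\item[(a)] For $k\ge2$ the test $\psi^\alpha_{H_0}$ is consistent at level $\alpha$ against the set of all $\mu\in\Erg$ with $a(\mu,H_0)^{k-1}<\alpha$.
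\item[(b)] If some test of $H_0$ against $H_1$ from $k\ge1$ trajectories is consistent at level $\alpha$, then $\alpha\ge\sum_{\mu\in H_1}W_\rho\{\mu\}^k$ for every $\rho\in\cl H_0$.
\end{itemize}
\end{theorem}
In particular, the infimum of attainable levels lies between $a^k$ and $a^{k-1}$, where $a=\sup_{\mu\in H_1}a(\mu,H_0)$.

Next let $H\subset\Erg$ be a model, and let $f:H\to\Theta$ be a parameter with values in a compact metric space, such as $[-\infty,\infty]$ or $\S$. Consider sets $C_n(\x)\subset\Theta$ whose graphs $\{(\x,\theta):\theta\in C_n(\x)\}$ are closed. We call them {\bf shrinking confidence sets} of level $1-\alpha$ if, for every $\mu\in H$,
$$
\mu^k\big(f(\mu)\in C_n\big)\ge1-\alpha\ \text{ for all }n,
\qquad
\sup_{\theta\in C_n}\dist(\theta,f(\mu))\to0\quad\mu^k\text{-a.s.}
$$
The supremum over the empty set is taken to be $0$.

\begin{theorem}[confidence sets]\label{th:conf}
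The following are equivalent.
\begin{itemize}
\item[(i)] For some $k$, shrinking confidence sets of every level can be constructed from $k$ trajectories.
\item[(ii)] The same holds with $k=2$.
\item[(iii)] If $\rho_j\in H$ converge to $\rho\in\S$ and $\mu\in H$ is an atom of $\rho$, then $f(\rho_j)\to f(\mu)$.
\end{itemize}
\end{theorem}

Finally we drop all finite-sample requirements. Call $f$ {\bf estimable} from $k$ trajectories if there are maps $\theta_n:(A^n)^k\to\Theta$ such that $\theta_n\to f(\mu)$ in $\mu^k$-probability for every $\mu\in H$. When $\Theta=\{0,1\}$, this asks for a test whose error probability tends to zero under each process in either hypothesis.

\begin{theorem}[estimation]\label{th:est}
Let $A$ be finite, let $H\subset\Erg$, and let $f$ map $H$ to a separable metric space $\Theta$. The following are equivalent.
\begin{itemize}
\item[(i)] $f$ is estimable from $k$ trajectories, for some $k$.
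\item[(ii)] $f$ is estimable from two trajectories.
\item[(iii)] For every open $V\subset\Theta$ and $c\in(0,1]$, the set $f^{-1}(V)$ is contained in an $F_\sigma$ subset of $\S$ that is disjoint from
$$\{c\mu+(1-c)\xi:\ \mu\in H,\ f(\mu)\notin V,\ \xi\in\S\}.$$
\end{itemize}
\end{theorem}
For $c=1$, condition (iii) says that $f^{-1}(V)$ is a relative $F_\sigma$ subset of $H$, as in the i.i.d.\ criterion of \cite{dp}. For dependent data the separation must also withstand arbitrary contamination of the competing processes.

\section{Examples}\label{s:ex}
The first example separates two trajectories from one.

\begin{proposition}[Gaussian processes]\label{p:gauss}
Let $H_0$ be the set of stationary ergodic Gaussian processes, constants included.
\begin{itemize}
\item[(a)] $H_0$ is testable against all other real-valued ergodic processes from two trajectories, but not from one.
\item[(b)] On the model $H_0$, every continuous parameter has shrinking confidence sets from two trajectories. From one trajectory the mean has none, at any level.
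\end{itemize}
\end{proposition}
Part (b) covers the mean, the autocovariances and the process distribution itself. It needs no bound on the variance or on the decay of correlations.

In the second example the upper bound $a^{k-1}$ is attained. Recall that a process is totally ergodic if it is ergodic for every power of the shift.

\begin{proposition}[independence]\label{p:ind}
Let $A=A'\times A''$, where both factors are finite and have at least two letters. Let $H_0$ consist of the ergodic processes whose two coordinate processes are independent, and let $H_1=\Erg\setminus H_0$.
\begin{itemize}
\item[(a)] A test from $k$ trajectories that is consistent at level $\alpha$ exists if $\alpha>2^{1-k}$, and does not exist if $\alpha<2^{1-k}$.
\item[(b)] From two trajectories, $H_0$ is testable against all members of $H_1$ that have a totally ergodic coordinate.
\item[(c)] For no $k$ is there a test whose error probability tends to zero under every process in $\Erg$.
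\end{itemize}
\end{proposition}

The third example is the problem of \cite{bb1,bb2}. A {\em linear process} has the form $X_t=b+\sum_{j\in\Z}c_j\epsilon_{t-j}$, where the $\epsilon_t$ are i.i.d.\ with mean $0$ and variance $1$, and $\sum c_j^2<\infty$. Fix any $\sigma>0$, and let $L_\sigma$ be the set of linear processes with $\E X_0^2\le\sigma^2$.

Call a process {\em generalized linear} if it is the law of $M+Z$, where
\begin{equation}\label{eq:M}
M_t=\sum_{i\ge1}\sum_{j\in\Z}c_{ij}\epsilon_{i,t-j},\qquad\sum_{i,j} c_{ij}^2<\infty,
\end{equation}
the $\epsilon_{i,t}$ are i.i.d., centred and square integrable, and $Z$ is a stationary infinitely divisible process independent of them. Part (a) below explains why these processes are left out of the alternative.

\begin{proposition}[linearity]\label{p:lin}
Let $H_1$ be the set of real-valued weakly mixing processes that are not generalized linear.
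\begin{itemize}
\item[(a)] Every generalized linear process is a limit of linear processes.
\item[(b)] For every $\mu\in H_1$ we have $a(\mu,L_\sigma)\le1/e$, with equality if $2\E_\mu X_0^2<\sigma^2$. Hence $\psi^\alpha_{L_\sigma}$ is consistent against $H_1$ at every level $\alpha>e^{1-k}$.
\item[(c)] A test of $L_\sigma$ against $H_1$ that is consistent at level $0.05$ exists if and only if $k\ge4$.
\end{itemize}
\end{proposition}
The Poisson sum construction behind (a) and behind the lower bound in (b) is due to Bickel and B\"uhlmann. What is new is the matching upper bound and the resulting test.

\section{Almost sure and uniform testing}
We now turn to two stronger requirements. A test is {\bf strongly consistent} if $\psi_n\to i$ almost surely under every process in $H_i$, for $i=0,1$. It is {\bf uniformly consistent} if $\sup_{\rho\in H_i}\rho^k(\psi_n\ne i)\to0$ for $i=0,1$.

\begin{theorem}[strict hierarchies]\label{th:strict}
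Let $A=\{0,1,2\}$ and $k\ge1$.
\begin{itemize}
\item[(a)] There are $H_0,H_1\subset\Erg$ that admit a strongly consistent test from $k+1$ trajectories, but not from $k$. When $k=1$, no test from one trajectory even has error probability tending to zero throughout $H_0\cup H_1$.
\item[(b)] There are $H_0,H_1\subset\Erg$ that admit a uniformly consistent test from $k+1$ trajectories, but not from $k$.
\end{itemize}
\end{theorem}
The case $k=1$ of (a) shows that two cannot be replaced by one in Theorem~\ref{th:est}. For $k\ge2$, Theorem~\ref{th:est} shows that the pair in (a) can be tested in probability from two trajectories. So the gap between consistency in probability and strong consistency, found in \cite{yao1} for one trajectory, is present for every $k$.

\section{Proofs}\label{s:proofs}
The main results rest on two lemmas. The first says that $\pi^{k-1}$ is a valid $p$-value.

\begin{lemma}\label{l:level}
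For each $n$, the function $\pi(\x,\rho)$ is jointly upper semicontinuous, and $\pi(\x,H)$ is upper semicontinuous in $\x$. Moreover,
$$\rho^k(\pi(\X,\rho)\le c)\le c^{k-1}\qquad\text{for all }\rho\in\S,\ c\in[0,1].$$
\end{lemma}
\begin{proof}
The number $\pi(\x,\rho)$ is the measure under $\delta_{\x}\otimes\rho$ of the closed set $\{(\x,y):d(\hat x^1,\hat y)\le r(\x)\}$. So it is upper semicontinuous by the portmanteau theorem. Taking the supremum over the compact set $\cl H$ preserves this property.

Given the first trajectory, the distances $D_i=d(\hat X^1_{1..n},\hat X^i_{1..n})$, $2\le i\le k$, are i.i.d. If $F$ is their distribution function, then $\pi(\X,\rho)=\max_iF(D_i)$. It remains to use $\P(F(D_i)\le c)\le c$.
\end{proof}

The second lemma is where stationarity is used. It says that if long samples from $\rho_j$ fall near one fixed ergodic process with probability $p$, then that process is an atom of $\lim\rho_j$ of weight at least $p$. No relation is needed between the sample sizes and the speed at which $\rho_j$ converges. Its role is similar to that of Lemma~2 in \cite{ry}.

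\begin{lemma}\label{l:atom}
Let $\mu\in\Erg$, $\rho_j\to\rho$ in $\S$, $n_j\to\infty$ and $r_j\to0$. Then
\begin{equation}\label{eq:ball}
\limsup_j\rho_j\big(d(\hat X_{1..n_j},\mu)\le r_j\big)\le W_\rho\{\mu\}.
\end{equation}
If $x^1,\dots,x^k\in G_\mu$, and $\x_n$ is formed by their first $n$ letters, then
\begin{equation}\label{eq:pi}
\limsup_j\pi(\x_{n_j},\rho_j)\le W_\rho\{\mu\},
\qquad
\limsup_n\pi(\x_n,H)\le a(\mu,H)
\end{equation}
for every nonempty $H\subset\S$.
\end{lemma}
\begin{proof}
Let $p_j$ be the probabilities in \eqref{eq:ball}. Passing to a subsequence, assume that they converge to their upper limit $p$. For a local function $g$ of $m$ coordinates, \eqref{eq:bias} and $g\ge0$ give
$$
\rho_j(g)+\frac m{n_j}\ \ge\ \E_{\rho_j}\hat X_{1..n_j}(g)\ \ge\ p_j\inf\{\xi(g):d(\xi,\mu)\le r_j\}.
$$
In the limit, $\rho(g)\ge p\mu(g)$. As $g$ is arbitrary, $\rho\ge p\mu$, and \eqref{eq:atom} gives \eqref{eq:ball}.

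The ball that defines $\pi(\x_n,\cdot)$ lies in the ball around $\mu$ of radius $r(\x_n)+d(\hat x^1_{1..n},\mu)$, and this radius tends to $0$. This proves the first part of \eqref{eq:pi}. For the second, take $n_j\to\infty$ and $\rho_j\in\cl H$ along which the upper limit is approached, and pass to a subsequence on which $\rho_j$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:level}]
(a) The rejection regions are open by Lemma~\ref{l:level}. For $\rho\in H_0$, rejection implies $\pi(\X,\rho)<\alpha^{1/(k-1)}$, which has probability at most $\alpha$. Under $\mu\in\Erg$ all the trajectories lie in $G_\mu$ almost surely. If $a(\mu,H_0)^{k-1}<\alpha$, then by \eqref{eq:pi} the test rejects from some $n$ on.

(b) Since the rejection regions are open, $\rho\mapsto\rho^k(\psi_n=1)$ is lower semicontinuous. It is therefore at most $\alpha$ on $\cl H_0$. Restricting $\rho^k$ to the disjoint sets $G_\mu^k$ gives
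$$\alpha\ge\sum_{\mu\in H_1}W_\rho\{\mu\}^k\,\mu^k(\psi_n=1).$$
Let $n\to\infty$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
Theorem~\ref{th:level}(a) gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Theorem~\ref{th:level}(b) gives (i)$\Rightarrow$(iii) and (iv)$\Rightarrow$(iii).

Assume (iii), and fix $\mu\in H_1$ and $\alpha$. There is an $m$ such that
$$\rho\big(d(\hat X_{1..n},\mu)<1/m\big)\le\alpha\qquad\text{for all }\rho\in H_0,\ n\ge m.$$
Otherwise, compactness and \eqref{eq:ball} would give $\rho\in\cl H_0$ with $W_\rho\{\mu\}\ge\alpha$. The test that rejects when $n\ge m$ and $d(\hat X_{1..n},\mu)<1/m$ proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conf}]
Assume (iii). Let $\Gamma$ be the closure of the graph of $f$ in $\S\times\Theta$, and for $k=2$ put
$$C_n(\x)=\{\theta:\ (\rho,\theta)\in\Gamma\text{ and }\pi(\x,\rho)\ge\alpha\text{ for some }\rho\}.$$
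By Lemma~\ref{l:level}, the coverage is at least $1-\alpha$, and the graph of $C_n$ is the projection of a compact set, hence closed.

Let both trajectories lie in $G_\mu$, where $\mu\in H$. Suppose that $n_j\to\infty$ and $\theta_j\in C_{n_j}$ converge to $\theta$. Choose the corresponding $\rho_j$, which we may assume to converge to some $\rho$. Then $(\rho,\theta)\in\Gamma$, and $W_\rho\{\mu\}\ge\alpha$ by \eqref{eq:pi}. Applying (iii) to a sequence in the graph of $f$ that converges to $(\rho,\theta)$ gives $\theta=f(\mu)$. Since $\Theta$ is compact, the sets $C_n$ shrink to $f(\mu)$. This proves (ii), which implies (i).

Suppose that (iii) fails. Then there are $\epsilon>0$ and $\rho_j\in H$ whose limit has an atom $\mu\in H$, with $\dist(f(\rho_j),f(\mu))\ge\epsilon$ for all $j$. Given shrinking confidence sets of level $1-\alpha$, reject when $C_n$ lies in the open $\epsilon$-ball around $f(\mu)$. The acceptance region is the projection of a compact set, so the rejection region is open. This test of $\{\rho_1,\rho_2,\dots\}$ against $\{\mu\}$ is consistent at level $\alpha$. Hence (i) would contradict Theorem~\ref{th:test}.
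\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:est}]
The implication (ii)$\Rightarrow$(i) is trivial.

Assume (i), and fix $V$ and $c$. Let $V_l=\{\theta:\dist(\theta,\Theta\setminus V)>1/l\}$ and
$$F_{l,m}=\{\rho\in\S:\rho^k(\theta_n\notin V_l)\le c^k/2\text{ for all }n\ge m\}.$$
These sets are closed because $A$ is finite. They cover $f^{-1}(V)$ because the open sets $V_l$ cover $V$. If $\rho\ge c\mu$ with $\mu\in H$ and $f(\mu)\notin V$, then
$$\rho^k(\theta_n\notin V_l)\ge c^k\mu^k(\theta_n\notin V_l)\to c^k,$$
so $\rho$ lies in no $F_{l,m}$. This proves (iii).

Assume (iii). Apply it to every $V$ in a countable base of $\Theta$ and every rational $c\in(0,1]$. Write each of the $F_\sigma$ sets as a countable union of nonempty closed sets, and list all the resulting triples as $(F_j,V_j,c_j)$, $j\ge1$. By \eqref{eq:atom},
\begin{equation}\label{eq:sep}
a(\mu,F_j)<c_j\qquad\text{whenever }\mu\in H\text{ and }f(\mu)\notin V_j.
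\end{equation}
Given two trajectories of length $n$, say that $j$ is {\em kept} if $\pi(\X,F_j)\ge c_j$. Let $J\in\{0,\dots,n\}$ be the largest number for which the sets $V_j$ with kept $j\le J$ have a common point; an empty family has intersection $\Theta$. Let $\theta_n$ be such a point.

Fix $\mu\in H$ and $\epsilon>0$. There is an index $i$ such that $\mu\in F_i$, $f(\mu)\in V_i$, the diameter of $V_i$ is less than $\epsilon$, and $c_i<\epsilon$. By \eqref{eq:pi} and \eqref{eq:sep}, almost surely from some $n$ on, every kept $j\le i$ satisfies $f(\mu)\in V_j$. Hence $J\ge i$ from some $n$ on. By Lemma~\ref{l:level}, at each $n$ the index $i$ is kept with probability at least $1-c_i$. If $i$ is kept and $J\ge i$, then $\theta_n\in V_i$. Therefore
$$\limsup_n\mu^2\big(\dist(\theta_n,f(\mu))\ge\epsilon\big)\le\epsilon.$$
As $\epsilon$ is arbitrary, (ii) follows.
\end{proof}

For the examples we need some spectral notation. Let $Y$ be a real square integrable stationary process, not necessarily ergodic. Its spectral measure is the measure on the circle with Fourier coefficients $\E Y_0Y_t$. By the mean ergodic theorem, the limit
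$$h_\omega(Y)=\lim_n\frac1n\sum_{t=1}^ne^{-i\omega t}Y_t$$
exists in $L^2$. It is a nonzero random variable exactly when $\omega$ is an atom of the spectral measure, and its modulus is shift-invariant. For a centred Gaussian process $Y$ there are two cases. If the spectral measure has no atoms, then $Y$ is weakly mixing \cite[Chapter~14]{cfs}. If it has an atom at $\omega$, then $h_\omega(Y)$ is a nonzero centred Gaussian vector in the plane, so $|h_\omega(Y)|$ has a non-atomic law.

\begin{proof}[Proof of Proposition~\ref{p:gauss}]
Let $\rho_j\in H_0$ converge to $\rho$, and let $\mu$ be a real-valued atom of $\rho$. If the means or the variances of $\rho_j$ were unbounded, we would have $\rho(X_1\in\R)=0$, which is impossible. Hence $\rho$ is Gaussian. Every invariant random variable is $\rho$-a.s.\ constant on $G_\mu$, so none has a non-atomic law. Thus $\rho$ is ergodic and $\mu=\rho\in H_0$. The positive statements now follow from Theorems~\ref{th:test} and~\ref{th:conf}.

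Suppose that a test from one trajectory is consistent at level $\alpha<1$. Then no limit $\rho$ of the null hypothesis has almost all its ergodic components in the alternative, for this would give $\alpha\ge\rho(\psi_n=1)\to1$. Let $\zeta$ be standard normal. The processes $X_t=(-1)^t\zeta$ and $X_t=\zeta$ are limits of centred ergodic Gaussian autoregressions. Almost all components of the first are non-Gaussian, which completes (a). Almost all components of the second are nonzero constants. Applying the same observation to the test of zero mean that rejects when $0\notin C_n$ completes (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ind}]
Let $P$ be the compact set of products of two stationary processes. Finite-order Markov processes with positive transition probabilities are dense among stationary processes, and the product of two of them is ergodic. Hence $\cl H_0=P$.

Let $T$ be the shift on two-sided sequences, and let $\tau$ shift the second coordinate only. The map $\tau$ commutes with $T$ and preserves each $\rho\in P$. So all the processes $\tau^j\mu$ have the same weight under $W_\rho$. Suppose that $\tau^p\mu=\mu$ and that the second marginal of $\mu$ is ergodic for $T^p$. For bounded functions $u$ and $v$ of the first and second coordinate processes,
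$$\mu(uv)=\mu\Big(u\cdot\frac1n\sum_{j=1}^nv\circ T^{pj}\Big)\to\mu(u)\mu(v),$$
so $\mu$ is a product. For $\mu\in H_1$, the case $p=1$ shows that $\tau\mu\ne\mu$, whence $a(\mu,H_0)\le1/2$. If the second marginal is totally ergodic, then all the $\tau^j\mu$ are distinct, whence $a(\mu,H_0)=0$. The first marginal is treated symmetrically. Theorem~\ref{th:level}(a) now gives (b) and the existence statement in (a).

Call a word {\em primitive} if it is not a power of a shorter word. Let $x$ and $y$ be primitive words over $A'$ and $A''$, of lengths $2m$ and $2m+2$. The process $\hat x\otimes\hat y$ is uniform on $2m(2m+2)$ sequences, which form $\gcd(2m,2m+2)=2$ orbits of equal size. Its two ergodic components have marginals $\hat x,\hat y$ and differ from $\hat x\otimes\hat y$. So both lie in $H_1$, and each has weight $1/2$. Theorem~\ref{th:level}(b) gives $\alpha\ge2\cdot2^{-k}$, which completes (a).

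These products are dense in $P$. Indeed, a sample of length $N$ from a Markov process with positive transition probabilities fails to be primitive with probability at most $N\gamma^{N/2}$, for some $\gamma<1$, and its empirical process converges to the Markov process. Now $H_0=P\cap\Erg$ is a dense $G_\delta$ subset of $P$. By Baire's theorem, every $F_\sigma$ set containing $H_0$ contains a nonempty relatively open subset of $P$, and therefore one of these products. So the indicator of $H_1$ violates condition (iii) of Theorem~\ref{th:est} with $V=\{0\}$ and $c=1/2$. This proves (c).
\end{proof}

The proof of Proposition~\ref{p:lin} uses three more lemmas. The first describes the limits of $L_\sigma$; compare \cite{bb2}.

\begin{lemma}\label{l:closure}
Every $\rho\in\cl L_\sigma$ is generalized linear, with $Z$ square integrable.
\end{lemma}
\begin{proof}
Let $X^m\to\rho$ in law, where
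$$X^m_t=b_m+\sum_{i\ge1}c^m_i\epsilon^m_{t-p_m(i)}$$
belongs to $L_\sigma$, the lags $p_m(i)$ are distinct, and $|c^m_1|\ge|c^m_2|\ge\cdots$. Pass to a subsequence along which each $c^m_i$ converges to some $c_i$ and the law of $\epsilon^m_0$ converges. The limit law is centred and has variance at most $1$. We may also assume that each difference $p_m(i)-p_m(i')$ either is eventually constant or tends to infinity in absolute value. The first case defines an equivalence relation on the indices.

For fixed $r$, the sum of the terms with $i\le r$ converges in law to a process of the form \eqref{eq:M}, with coefficients $c_1,\dots,c_r$ and one row of innovations for each equivalence class. As $r\to\infty$, these processes converge in $L^2$ to a process $M$ of the form \eqref{eq:M}. The sequence $c_r^2$ is nonincreasing and summable, so $rc_r^2\to0$. We can therefore choose $r_m\to\infty$ so slowly that the sum $M^m$ of the terms with $i\le r_m$ converges in law to $M$, and $r_m(c^m_{r_m})^2\to0$.

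The processes $Z^m=X^m-M^m$ have second moments at most $\sigma^2$. Along a subsequence they converge in law to a square integrable stationary process $Z$. Fix $n$. The vector $M^m_{1..n}$ involves at most $nr_m$ innovations. Deleting these innovations from $Z^m_{1..n}$ changes each coordinate by at most $nr_m(c^m_{r_m})^2\to0$ in mean square. What remains is independent of $M^m_{1..n}$. It is also a constant plus a sum of independent vectors, one for each innovation, each with second moment at most $n(c^m_{r_m})^2\to0$. Limits of sums of uniformly negligible independent vectors are infinitely divisible \cite[Theorem~9.3]{sato}. Hence $Z$ is infinitely divisible, and $\rho$ is the law of the sum of independent copies of $M$ and $Z$.
\end{proof}

The next lemma attaches to a process an additive quantity. It will reduce a question about atoms of ergodic decompositions to one about atoms of random sums.

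\begin{lemma}\label{l:inv}
To each real square integrable stationary process $Y$ one can attach a random element $I(Y)$ of the vector space $\R^\Z\times\R$, measurable with respect to $Y$, such that almost surely:
\begin{itemize}
\item[(i)] $I(Y+Y')=I(Y)+I(Y')$ if $Y$ and $Y'$ are independent;
\item[(ii)] $I(Y)=0$ implies $Y_t=0$ for all $t$;
\item[(iii)] for each weakly mixing square integrable $\mu$, on the event $\{Y\in G_\mu\}$ the element $I(Y)$ equals a constant $I_\mu$ that depends only on $\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y^d_t=\sum_\omega e^{i\omega t}h_\omega(Y)$, where the sum is over the atoms of the spectral measure and converges in $L^2$. Let $Y^c=Y-Y^d$. Both processes are real and depend linearly on $Y$, and the spectral measure of $Y^c$ has no atoms. Put
$$v(Y)=\lim_n\frac1n\sum_{t=1}^n(Y^c_t)^2,\qquad I(Y)=(Y^d,v(Y)).$$
If $Y$ and $Y'$ are independent, the spectral measure of $Y^c_t(Y')^c_t$ is the convolution of two non-atomic measures. It has no atom at $0$, so the time average of this product vanishes. This proves (i).

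The variable $v(Y)$ is the conditional expectation of $(Y^c_t)^2$ given the invariant $\sigma$-algebra. Hence $Y^c$ vanishes where $v(Y)$ does, which proves (ii).

If $\{Y\in G_\mu\}$ has positive probability, then $Y$ has conditional law $\mu$ on this event. By weak mixing, $h_\omega(Y)=0$ there for $\omega\ne0$, while $h_0(Y)$ is the mean of $\mu$. So on this event $Y^d$ is identically equal to the mean of $\mu$, and $v(Y)$ is its variance.
\end{proof}

The third lemma produces the constant $1/e$. Related inequalities for sparse Bernoulli variables appear in \cite{fks}.

\begin{lemma}\label{l:poisson}
Let $J_1,J_2,\dots$ be i.i.d.\ almost surely nonzero elements of $\R^\Z\times\R$, and let $K$ be an independent Poisson variable. Then for every $z$,
$$\P(K\ge1,\ J_1+\dots+J_K=z)\le1/e.$$
\end{lemma}
\begin{proof}
Split the jumps into two independent Poisson families, according to the atomic and the non-atomic part of the law of $J_1$. If there is a jump of the second kind, the sum equals $z$ with probability $0$. So we may discard that part. Discarding all but finitely many atoms changes the probability by at most the discarded intensity, which can be made arbitrarily small.

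It is thus enough to treat $S=\sum_{i=1}^rK_iy_i$, where the $y_i$ are distinct and nonzero and the $K_i$ are independent Poisson variables with means $\lambda_i$. Let
$$F(\lambda_1,\dots,\lambda_r)=\P\Big(\sum_iK_i\ge1,\ S=z\Big).$$
Conditioning on all the counts except $K_i$ gives $F\le\max_m\P(K_i=m)$, which tends to $0$ as $\lambda_i\to\infty$. So $F$ attains its maximum on $[0,\infty)^r$. Differentiating the Poisson weights gives
$$\partial F/\partial\lambda_i=\P(S+y_i=z)-F.$$
At a maximum, therefore, $\P(S=z-y_i)=F$ whenever $\lambda_i>0$. If two of the $\lambda_i$ are positive, then $S$ has three distinct values of probability at least $F$, so $F\le1/3$. Otherwise
$$F\le\sup_{\lambda\ge0,\ m\ge1}e^{-\lambda}\lambda^m/m!=1/e.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lin}]
For a real-valued $\xi\in\S$, let $\Pi(\lambda,\xi)$ be the law of the sum of $K$ independent copies of $\xi$, where $K$ is Poisson with mean $\lambda$. Let $x\in\R^N$ be words with $N\to\infty$ and $\hat x\to\xi$. Such words exist for every $\xi$, by density of $\Erg$ and the ergodic theorem. Let $\eta_t$ be i.i.d.\ Bernoulli variables with mean $\lambda/N$. As in \cite{bb1,bb2},
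\begin{equation}\label{eq:bb}
\Big(\sum_{j=1}^Nx_j\eta_{t-j}\Big)_t\to\Pi(\lambda,\xi)\quad\text{in law}.
\end{equation}
Indeed, on a fixed window, outside an event of probability $O(1/N)$, this process is the sum of an asymptotically Poisson number of subwords of $x$, taken at uniformly chosen distinct positions.

(a) The process $M$ is a limit of linear processes with finite filters: truncate \eqref{eq:M} and place its rows far apart in one filter. The process $Z$ is the limit of $\Pi(r,\xi_r)$, where $\xi_r$ is its $r$th convolution root. It is thus enough to approximate the sum of a linear process $X=c*\epsilon$ with a finite filter $c$ and an independent process with law $\Pi(\lambda,\xi)$. Consider the linear process
$$(c+R^{-1}x)*(\epsilon+R\eta)=X+x*\eta+R\,c*\eta+R^{-1}x*\epsilon.$$
On a fixed window, the third term is zero with probability $1-O(1/N)$. The fourth tends to zero if $R=R(N)$ grows fast enough. Now apply \eqref{eq:bb}.

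(b) Let $\mu\in H_1$ be an atom of $\rho\in\cl L_\sigma$. By Lemma~\ref{l:closure}, $\rho$ is the law of $M+Z$, and $\mu$ is square integrable. We use two known facts; see \cite{mar} and \cite[Section~5.2, Theorems~4.8 and~5.4]{roy}. First, $Z$ is the sum of a constant, a centred stationary Gaussian process, and an independent Poissonian part. The last is determined by a $\sigma$-finite shift-invariant L\'evy measure $\nu$ on $\R^\Z\setminus\{0\}$. Second, if a L\'evy measure has no invariant set of finite positive measure, then the corresponding Poissonian part is weakly mixing. Here $\int x_0^2\,d\nu<\infty$, because $Z$ is square integrable.

Let $B$ be an invariant set with $\lambda=\nu(B)<\infty$. Splitting $\nu$ along $B$ represents $\rho$ as the law of
$$Y+U^1+\dots+U^K,$$
with all the variables independent. Here $K$ is Poisson with mean $\lambda$. The $U^i$ are almost surely nonzero square integrable stationary processes with law $\nu|_B/\lambda$ (there are none if $\lambda=0$). The process $Y$ is generalized linear and square integrable, with L\'evy measure $\nu|_{B^c}$.

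Apply Lemma~\ref{l:inv} for each value of $K$. If the whole sum lies in $G_\mu$, then almost surely
$$I(U^1)+\dots+I(U^K)=I_\mu-I(Y),$$
and the summands on the left are i.i.d.\ and nonzero. Conditioning on $Y$ and using Lemma~\ref{l:poisson}, we get
\begin{equation}\label{eq:e}
W_\rho\{\mu\}\le e^{-\lambda}\,\P(Y\in G_\mu)+1/e.
\end{equation}
If $\lambda$ can be taken arbitrarily large, this gives $W_\rho\{\mu\}\le1/e$.

Otherwise the supremum of $\lambda$ is attained, by the union of a maximizing sequence of sets. For that $B$ the Poissonian part of $Y$ is weakly mixing. So is $M$, which is a stationary coding of an i.i.d.\ sequence. If the Gaussian part has no spectral atoms, then $Y$ is ergodic, and its law differs from $\mu$ because it is generalized linear. If the Gaussian part has a spectral atom at $\omega$, then $h_\omega(Y)$ has a non-atomic law, whereas it is constant on $\{Y\in G_\mu\}$. In both cases $\P(Y\in G_\mu)=0$, and \eqref{eq:e} again gives $W_\rho\{\mu\}\le1/e$.

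For the equality, use \eqref{eq:bb} with $\lambda=1$ and with initial segments $x$ of a typical trajectory of $\mu$. The second moment of the resulting linear process is at most $2N^{-1}\sum x_j^2$, which is less than $\sigma^2$ for large $N$. So $\Pi(1,\mu)\in\cl L_\sigma$, and $\Pi(1,\mu)\ge e^{-1}\mu$.

(c) Since $e^{-3}<0.05$, four trajectories suffice. For the converse, let $\mu$ be the stationary Markov chain on $\{-\sigma/2,\sigma/2\}$ that changes state with probability $1/4$. Let $\mu_2$ be the law of the sum of two independent copies of it. Both processes are mixing, take at most three values, and have nonzero correlations at all lags.

Neither is generalized linear. Indeed, a non-constant infinitely divisible variable is unbounded, and a sum of three independent non-constant variables takes at least four values. So $Z$ would be constant and \eqref{eq:M} would have at most two nonzero terms, and the correlations would vanish at large lags.

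Thus $\mu,\mu_2\in H_1$, and $\Pi(1,\mu)\ge e^{-1}\mu+\frac12e^{-1}\mu_2$. For $k\le3$, Theorem~\ref{th:level}(b) gives $\alpha\ge\frac98e^{-3}>0.05$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strict}]
Both parts use processes that report on countably many slowly changing sources. Hiding the later stages of a diagonal construction behind rare markers is also the method of \cite{yao1,yao2}. Part (b) uses the standard parity scheme for secret sharing.

Fix positive integers $\ell_1<\ell_2<\cdots$. Source $j$ is specified by a nonempty set $Q_j\subset\{1,\dots,\ell_j\}$, a rate $\delta_j\in(0,1]$ and a probability $w_j\in[0,1]$. Its state $Z^j_t$, $t\in\Z$, is the stationary Markov chain that at each step is redrawn uniformly from $Q_j$ with probability $\delta_j$, and otherwise stays unchanged.

Start with a two-sided sequence of fair bits. Select each maximal run of exactly $\ell_j$ ones with probability $w_j$. In a selected run that starts at time $t$, replace the letter at position $Z^j_t$ of the run by $2$. We call this run a {\em report} of source $j$ with value $Z^j_t$. The bits, the selections and the chains are all independent. The resulting process is a stationary coding of a product of mixing processes, so it is ergodic.

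A report is {\em observed} if it lies in the sample together with the two zeros that bound it. The places of the reports are independent of the chains. Hence the first observed values of the sources with $w_j>0$ are independent, each uniform on its set $Q_j$. By ergodicity, such a source almost surely reports every value in $Q_j$ sooner or later.

(a) Choose nondecreasing integers $q_j\ge2$ with
\begin{equation}\label{eq:q}
\sum_jq_j^{1-k}=\infty,\qquad\sum_jq_j^{-k}<\infty.
\end{equation}
For instance, take $q_j=2^j$ if $k=1$, and $q_j=\lceil(j+1)^{1/(k-1)}\rceil$ if $k\ge2$. Put $\ell_j=q_j+j$. Call source $j$ {\em full} if $w_j>0$ and $Q_j=\{1,\dots,q_j\}$, and {\em stuck} if $w_j>0$ and $|Q_j|=1$. Let $H_0$ consist of the processes in which all sources are full. Let $H_1$ consist of those in which some source is stuck.

With $k+1$ trajectories, answer $1$ if for some $j$ every trajectory has an observed report of source $j$, and all the observed reports of that source have the same value. Under $H_1$ the answer is eventually $1$. Under $H_0$, the first observed values of source $j$ agree in all the trajectories with probability $q_j^{-k}$. By \eqref{eq:q}, almost surely this happens for only finitely many $j$. Each of these sources eventually shows two different values, and from then on the answer is $0$.

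Now let $\psi$ be a test from $k$ trajectories whose error probability tends to zero under every process in $H_1$. We construct a process in $H_0$ on which it fails. Put $w_1=1$ and $n_0=0$, and suppose that $w_1,\dots,w_j$ and $\delta_1,\dots,\delta_{j-1}$ have been chosen. For $1\le c\le q_j$, let $\mu_{j,c}\in H_1$ be the process with these parameters in which the sources before $j$ are full, $Q_j=\{c\}$, and the later sources never report. Choose $n_j>n_{j-1}$ such that $\mu_{j,c}^k(\psi_{n_j}=0)\le2^{-j}$ for all $c$. Then put
$$\delta_j=\frac{2^{-j}}{k(n_j+\ell_j)},\qquad w_{j+1}=\frac{2^{-j-1}}{kn_j}.$$
Making all the sources full, with these parameters, defines a process $\rho\in H_0$.

Generate $k$ trajectories of $\rho$, and let $E_j$ be the event that the $k$ copies of $Z^j_1$ coincide. These events are independent, and $\P(E_j)=q_j^{1-k}$. Outside an event of probability at most $2^{-j}$, no copy of $Z^j$ changes during $[1-\ell_j,n_j]$. At most $kn_j$ runs meet the window $[1,n_j]$ in the $k$ trajectories. So outside an event of probability at most $\sum_{i>j}kn_jw_i\le2^{-j}$, none of them is a report of a source $i>j$.

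Suppose that neither exceptional event occurs, and that $E_j$ occurs with common value $c$. Then the sample of length $n_j$ is unchanged if we replace $Z^j$ by the constant $c$ and erase the reports of all later sources. The modified sample has law $\mu_{j,c}^k$ and is independent of the copies of $Z^j$. Summing over $c$ gives
$$\P(E_j\cap\{\psi_{n_j}=0\})\le3\cdot2^{-j}.$$
By \eqref{eq:q} and the two Borel--Cantelli lemmas, almost surely $\psi_{n_j}=1$ for infinitely many $j$. So $\psi$ is not strongly consistent. If $k=1$, then each $E_j$ is certain, and $\rho(\psi_{n_j}=1)\to1$.

(b) Put $\ell_j=2k+1+j$ and $w_j=1$, and let all the $\delta_j$ equal a common $\delta\in(0,1]$. For $i=0,1$, call a set {\em $i$-admissible} if it consists of one number from each of the $k+1$ pairs $\{1,2\},\dots,\{2k+1,2k+2\}$, and the sum of its elements has parity $i$. Let $H_i$ consist of the processes in which every $Q_j$ is $i$-admissible and $\delta$ is arbitrary. We can generate $Z^j$ by running a chain on the $k+1$ pairs, whose law does not depend on $Q_j$, and reading off the element of $Q_j$ in the current pair.

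With $k+1$ trajectories, look for the first source whose first observed values in the trajectories exist and are all different, and answer the parity of their sum. Answer $0$ if there is no such source. When there is one, the answer is correct. The probability that there is one by time $n$ is the same for all the processes in $H_0\cup H_1$. It tends to $1$, because the sources eventually succeed independently of each other, each with probability $(k+1)!/(k+1)^{k+1}$. So the test is uniformly consistent.

With $k$ trajectories, fix $n$, and draw the sets $Q_j$ independently and uniformly among the $i$-admissible ones. Any $k$ of the $k+1$ binary choices that define $Q_j$ are independent fair bits, whatever the value of $i$. Consider the event that, within each trajectory, the reports of any one source that meet $[1,n]$ all use the same pair. This event is determined by the initial bits and the chains on the pairs, and its probability tends to $1$ as $\delta\to0$. On it, the sample depends on at most $k$ choices for each source. Its conditional law, given the bits and these chains, is then the same for $i=0$ and $i=1$.

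Hence the total variation distance between the two mixtures of sample laws tends to $0$ with $\delta$. For every $n$ and every test, the suprema of the error probability over $H_0$ and over $H_1$ therefore add up to at least $1$.
\end{proof}

\end{document}
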